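\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{Mtheorem}{Main Theorem}

\def\Z{\mathbb{Z}}
\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\N{\mathcal{N}}
\def\SZ{\mathrm{S}\Z}
\def\En{\mathcal{E}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{Orientations Modulo $q$ near the Spanning Tree Threshold:\\ Structure and Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is strongly $\Z_q$-connected if its out-degrees can be prescribed arbitrarily modulo $q$, subject only to the condition on their sum. Jafari recently proved that $q$ edge-disjoint spanning trees suffice, and left open how to find the orientation efficiently. We give a polynomial-time algorithm, for each fixed $k$, that finds a modulo $(2k+1)$-orientation of any $(4k+2)$-edge-connected graph. This connectivity is optimal for $k\ge5$. The algorithm also maps each planar graph of odd girth at least $4k+3$ to the cycle $C_{2k+1}$.

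We then go below the threshold. Among the graphs that are at most three edges short of $q$ spanning trees, we determine exactly which are strongly $\Z_q$-connected. This extends the main theorem of Cranston, Li, Su, Wang, and Wei from planar graphs and $q=5$ to all graphs and all $q\ge3$. For plane graphs we show that the edges of one face can essentially be counted twice. This proves the Planar Circular Flow Conjecture when all cuts of size at most $4k+1$ meet a common face. The full conjecture remains open.
\end{abstract}

\section{Introduction}
All graphs are finite and loopless, and parallel edges are allowed. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$. For $X\subseteq V(G)$, let $e(X)$ count the edges inside $X$, and let $d(X)$ count the edges between $X$ and its complement $X^c$. Throughout, $q\ge3$ is an integer.

\subsection{Circular Flows and Modulo Orientations}

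A \emph{modulo $(2k+1)$-orientation} is an orientation with $d^+(v)\equiv d^-(v)\pmod{2k+1}$ at every vertex. Having one is equivalent to having a circular $(2+\frac1k)$-flow~\cite{J88}. For a plane graph, it is also equivalent to the dual having a homomorphism to $C_{2k+1}$. Jaeger conjectured that edge-connectivity $4k$ forces such an orientation, and Lov\'asz, Thomassen, Wu, and Zhang~\cite{LTWZ} showed that $6k$ does. Han, Li, Wu, and Zhang~\cite{HLWZ} refuted the conjecture, with $(4k+1)$-edge-connected examples for all $k\ge5$. The planar case survives.

\begin{conjecture}[Planar Circular Flow Conjecture~\cite{J88}]\label{conj}
A planar graph of edge-connectivity at least $4k$ has a modulo $(2k+1)$-orientation.
\end{conjecture}

For $k=1$ this is dual to Gr\"otzsch's Theorem. For $k=2$, edge-connectivity $10$ was shown to suffice in~\cite{DP,CL}. The best general result is very recent. Jafari~\cite{Jaf} proved it for $(4k+2)$-edge-connected graphs, and Naserasr~\cite{Nas} showed that only the odd cuts matter.

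\begin{theorem}[\cite{Jaf,Nas}]\label{thm:JN}
If every odd edge-cut of $G$ has at least $4k+3$ edges, then $G$ has a modulo $(2k+1)$-orientation.
\end{theorem}

The proof of Theorem~\ref{thm:JN} selects a shortest vector in a coset of a lattice. It gives no efficient way to find the orientation, and Jafari leaves that problem open. We solve it for each fixed $k$.

\begin{theorem}\label{thm:algJ}
For each fixed $k$, a deterministic polynomial-time algorithm finds a modulo $(2k+1)$-orientation of any graph whose odd edge-cuts all have at least $4k+3$ edges. Consequently, a homomorphism from a planar graph of odd girth at least $4k+3$ to $C_{2k+1}$ can be found in polynomial time.
\end{theorem}

\subsection{Group Connectivity and Additive Bases}

\begin{definition}
A \emph{prescription} for $G$ is a map $\pi:V(G)\to\Z_q$ with $\sum_v\pi(v)\equiv e(G)\pmod q$. A \emph{$\pi$-orientation} has $d^+(v)\equiv\pi(v)\pmod q$ for all $v$. If every prescription $\pi$ has a $\pi$-orientation, then $G$ is \emph{strongly $\Z_q$-connected}, and we write $G\in\SZ_q$.
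\end{definition}

For odd $q$ this agrees with the usual definition, which prescribes $d^+-d^-$. In particular, each graph in $\SZ_{2k+1}$ has a modulo $(2k+1)$-orientation.

For prime $q$, the Additive Base Conjecture~\cite{JLPT} predicts that $q$ edge-disjoint spanning trees force membership in $\SZ_q$. Cranston, Li, Su, Wang, and Wei~\cite{CLSWW} confirmed this for planar graphs and $q=5$. Jafari~\cite{Jaf} then proved it for all graphs and all $q$.

For a partition $\P$ of $V(G)$, let $G/\P$ be the \emph{quotient} obtained by identifying each part to a vertex and deleting loops, and put $e_G(\P):=e(G/\P)$. By the Nash-Williams--Tutte Theorem~\cite{NW,T}, Jafari's hypothesis says that $e_G(\P)\ge q(|\P|-1)$ for all $\P$. Theorem~\ref{thm:algJ} rests on the following algorithmic form of his result.

\begin{theorem}\label{thm:alg}
Fix $q$ and $\varepsilon>0$. Given a graph $G$ with $e_G(\P)\ge(q+\varepsilon)(|\P|-1)$ for all partitions $\P$, and a prescription $\pi$, a deterministic algorithm finds a $\pi$-orientation in polynomial time.
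\end{theorem}

The degree of the polynomial depends on $q$ and $\varepsilon$, and we do not obtain an algorithm for $\varepsilon=0$.

Conjecture~\ref{conj} concerns graphs that can have fewer than $2k+1$ edge-disjoint spanning trees. Our next theorem applies to such graphs, and its saving grows with the length of a face.

\begin{theorem}\label{thm:face}
Let $G$ be a $2$-edge-connected plane graph, and let $C_1$ and $C_2$ be the boundaries of two faces, possibly the same face. If
\[
e_G(\P)+\tfrac12e_{C_1}(\P)+\tfrac12e_{C_2}(\P)>q(|\P|-1)
\]
for every partition $\P$ with at least two parts, then $G\in\SZ_q$.
\end{theorem}

Here $e_C(\P)$ counts the edges of $C$ that join different parts.

\begin{corollary}\label{cor:face}
Let $G$ be a plane graph.
\begin{enumerate}[label=(\arabic*)]
\setlength{\itemsep}{0em}
\item If $G$ is $4k$-edge-connected and one face boundary meets every edge-cut of size at most $4k+1$, then $G\in\SZ_{2k+1}$.
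\item If $G$ is $(4k+1)$-edge-connected and two face boundaries together meet every edge-cut of size $4k+1$, then $G\in\SZ_{2k+1}$.
\item If $G$ is outerplanar, then $G\in\SZ_q$ if and only if $G$ has $q-1$ edge-disjoint spanning trees.
\end{enumerate}
\end{corollary}

These are special cases of Conjecture~\ref{conj}, or refinements of it. We do not settle the conjecture for any $k\ge2$.

\subsection{Vertex Partitions and the Main Theorem}

\begin{definition}
The \emph{deficiency} of a partition is $\df_G(\P):=q(|\P|-1)-e_G(\P)$. The \emph{deficiency} $\df(G)$ is the maximum of $\df_G(\P)$ over all partitions, including the one with a single part.
\end{definition}

Thus $\df(G)=0$ exactly when $G$ has $q$ edge-disjoint spanning trees. Let $\N_q$ consist of the following graphs:
\begin{enumerate}[label=(N\arabic*)]
\setlength{\itemsep}{0em}
\item those with two vertices and either $q-3$ or $q-2$ edges;
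\item those with three vertices and $2q-3$ edges;
\item those with four vertices in which $d(X)=2q-2$ whenever $|X|=2$, and $d(v)\equiv q\pmod2$ for every vertex $v$.
\end{enumerate}
The graphs in (N3) have $3q-3$ edges.

\begin{Mtheorem}
Let $G$ be a graph with $\df(G)\le3$. Then $G\in\SZ_q$ if and only if no quotient of $G$ belongs to $\N_q$.
\end{Mtheorem}

For $q=5$, the condition $\df(G)\le3$ is the weight condition $w(G)\ge0$ of~\cite{CLSWW}. The Main Theorem of that paper is the planar case of ours, and was proved by discharging. For $q=3$, our theorem is essentially Jafari's result on graphs with $3v(G)-6$ edges~\cite{Jaf}. Graphs in $\SZ_q$ with at most four vertices are studied in~\cite{LSWW}, but we need nothing from there. For even $q$ the constant $3$ is best possible; see Section~\ref{sec:sharp}.

\begin{corollary}\label{cor:cuts}
A $(2q-1)$-edge-connected graph with at most $2q+7$ edge-cuts of size $2q-1$ belongs to $\SZ_q$.
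\end{corollary}

Our starting point is the energy argument of Jafari, which builds on a lemma of Alon, Buci\'c, and Davies (see~\cite{Jaf}). We use it in the electrical form given by Naserasr~\cite{Nas}. The observation that parity absorbs a small error on each cut is also due to Jafari, who used it for $q=3$. We add two ingredients. The first is to place fractional \emph{virtual} edges on a five-vertex clique or around a face, where no relevant cut can collect much of their weight. The second, which drives the algorithm, is a polynomial bound on the range of the conductances.

\section{Preliminaries}

For a real function $b$ on $V(G)$ we write $b(X):=\sum_{v\in X}b(v)$, and $\one_v$ denotes the indicator of $v$. A partition is \emph{trivial} if all its parts are singletons.

\subsection{Lifts and Contraction}

A \emph{lift} of a prescription $\pi$ is a function $b$ with $b(V(G))=0$ such that each $b(v)+d(v)/2$ is an integer congruent to $\pi(v)$ modulo $q$. Lifts exist. They form a coset of the lattice generated by the vectors $q(\one_u-\one_v)$.

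A set $X$ is \emph{overloaded} for $b$ if $b(X)>d(X)/2$. Since $\sum_{v\in X}d(v)\equiv d(X)\pmod 2$, the number $b(X)-d(X)/2$ is an integer. Hence
\begin{equation}\label{eq:gap}
b(X)\ge d(X)/2+1\quad\text{for every overloaded set }X.
\end{equation}
Hakimi's theorem~\cite{Hak} can be stated as follows.

\begin{lemma}[\cite{Hak}]\label{lem:hakimi}
If no set is overloaded for a lift $b$ of $\pi$, then $G$ has an orientation with $d^+(v)=b(v)+d(v)/2$ for all $v$. This is a $\pi$-orientation, and one maximum flow computation finds it.
\end{lemma}

Call a nonempty proper set $X$ a \emph{shore} if both $G[X]$ and $G[X^c]$ are connected.

\begin{lemma}\label{lem:shore}
If $G$ is connected and some set is overloaded, then some shore is overloaded.
\end{lemma}

\begin{proof}
Both $b$ and $d$ are additive over the components of an induced subgraph. So some overloaded set $X$ induces a connected subgraph. Let $Y_1,\dots,Y_t$ be the components of $G-X$. Then $\sum_ib(Y_i^c)=b(X)$ and $\sum_id(Y_i^c)=d(X)$, so some $Y_i^c$ is overloaded. It is a shore because $G$ is connected.
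\end{proof}

The next facts are standard. We write $G/W$ for the quotient that identifies only the set $W$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\setlength{\itemsep}{0em}
\item Every quotient of a graph in $\SZ_q$ is in $\SZ_q$.
\item If $G[W]\in\SZ_q$ and $G/W\in\SZ_q$, then $G\in\SZ_q$.
\item If $G\in\SZ_q$, then $e(G)\ge(q-1)(v(G)-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a prescription $\pi'$ for the quotient, choose $\pi$ with $\pi(W)\equiv\pi'(W)+e(W)$ on each part $W$. A $\pi$-orientation of $G$ induces a $\pi'$-orientation of the quotient.

(2) Orient $G/W$ first, prescribing $\pi(W)-e(W)$ at the new vertex and $\pi$ elsewhere. The residues still needed on $W$ form a prescription for $G[W]$.

(3) Prescribe the residue $q-1$ at all vertices but one.
\end{proof}

\subsection{Electrical Flows}

Let $H$ be a connected graph with positive conductances $c_e$ and weighted Laplacian $L$. A function $b$ with sum zero has \emph{potential} $\varphi:=L^+b$, where $L^+$ is the pseudoinverse, and \emph{energy} $\En(b):=b^{\mathsf T}L^+b$. Its \emph{current} along an edge $e=uv$ is $x_{uv}:=c_e(\varphi(u)-\varphi(v))$. The currents leaving a set $X$ sum to $b(X)$.

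Choose a spanning tree $T$ with probability proportional to $c^T:=\prod_{e\in T}c_e$, and let $p_e$ be the probability that $e\in T$. Kirchhoff's formula (see~\cite{LP}) gives $p_e=c_e\,\En(\one_u-\one_v)$ for $e=uv$. Expanding the square yields
\begin{equation}\label{eq:flip}
\En\bigl(b-q(\one_u-\one_v)\bigr)-\En(b)=\frac q{c_e}\,(qp_e-2x_{uv}).
\end{equation}
This proves the following lemma, which is the core of the argument in~\cite{Jaf,Nas}. The network $H$ may be any connected graph on $V(G)$.

\begin{lemma}\label{lem:min}
If $b$ has minimum energy among the lifts of $\pi$, then $x_{uv}\le qp_e/2$ for each edge $e=uv$ of $H$, in both directions. If equality holds, then $b-q(\one_u-\one_v)$ also has minimum energy.
\end{lemma}

The \emph{spanning tree polytope} of $H$ is the convex hull of the incidence vectors of its spanning trees.

\begin{lemma}[{\cite[Theorem 5.2]{AGMOS}}]\label{lem:entropy}
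For each point $y$ in the relative interior of the spanning tree polytope of $H$, there are positive conductances with $p_e=y_e$ for all $e$.
\end{lemma}

\subsection{Virtual Edges}

A \emph{virtual weighting} $\eta$ assigns a nonnegative rational number to each pair of vertices of $G$, adjacent or not. Let $\eta(\P)$ be the total weight of the pairs split by $\P$, and put $\eta(X):=\eta(\{X,X^c\})$. We say that $\eta$ \emph{covers} $G$ if $\eta(\P)\ge\df_G(\P)$ for every $\P$. Let $\mu(uv)$ be the number of edges of $G$ joining $u$ and $v$.

\begin{lemma}[Covering Lemma]\label{lem:cover}
Suppose that $\eta$ covers $G$. If $\eta(X)<2$ for every set $X$, then $G\in\SZ_q$. When $G$ is connected, it suffices that $\eta(X)<2$ for every shore $X$.
\end{lemma}

\begin{proof}
Put $y:=(\mu+\eta)/q$, and let $H$ be the simple graph of pairs on which $y$ is positive. The pairs split by any partition $\P$ have total $y$-weight at least $|\P|-1$. Clear denominators and apply the Nash-Williams--Tutte Theorem. This shows that $y$ dominates a point of the spanning tree polytope of $H$. That point is a limit of relative interior points. So by Lemma~\ref{lem:entropy}, for each $\xi>0$ there are conductances with $p_e\le y_e+\xi$ for all $e$.

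Let $b$ be a lift of minimum energy of a given prescription. Summing Lemma~\ref{lem:min} over the pairs leaving $X$ gives
\[
b(X)\le\frac{d(X)+\eta(X)}2+q\,\xi\,v(G)^2 .
\]
For small $\xi$, it follows from~\eqref{eq:gap} that no set with $\eta(X)<2$ is overloaded. Lemmas~\ref{lem:hakimi} and~\ref{lem:shore} finish the proof.
\end{proof}

\section{Proof of the Main Theorem}

\begin{lemma}\label{lem:N}
No graph in $\N_q$ belongs to $\SZ_q$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:basic}(3) handles (N1) and (N2). For (N3), prescribe $\pi(v):=(d(v)+q)/2$. In any lift $b$, the four values are odd multiples of $q/2$ with sum zero. The two largest have a positive sum, which is a multiple of $q$. So some $2$-set $X$ has $b(X)\ge q>d(X)/2$. But a $\pi$-orientation would give the lift $b=(d^+-d^-)/2$, for which no set is overloaded.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Necessity follows from Lemmas~\ref{lem:basic}(1) and~\ref{lem:N}. For sufficiency, let $G$ be a counterexample with the fewest vertices. Put $n:=v(G)\ge2$, and let $D\le3$ be the deficiency of the trivial partition. If $\P'$ arises from $\P$ by replacing a part $W$ with a partition $\Q$ of $W$, then
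\begin{equation}\label{eq:refine}
\df_G(\P')=\df_G(\P)+\df_{G[W]}(\Q).
\end{equation}

\medskip\noindent
\textbf{Claim 1.} \emph{If $2\le|W|<n$, then $G[W]\notin\SZ_q$.}

The quotient $G/W$ inherits the hypotheses, so $G/W\in\SZ_q$ by minimality. The claim now follows from Lemma~\ref{lem:basic}(2).

\medskip\noindent
\textbf{Claim 2.} \emph{If $2\le|W|<n$, then $\df(G[W])\ge2$. If also $|W|\ge3$, then $\df(G[W])\ge3$.}

Suppose that $\df(G[W])\le2$. By Claim 1 and minimality, $G[W]/\Q\in\N_q$ for some $\Q$. The trivial partition of a graph in $\N_q$ has deficiency $3$, except that it has deficiency $2$ for the two-vertex graph with $q-2$ edges. So $\Q=\{A,B\}$ and $\df_{G[W]}(\Q)=2$. By~\eqref{eq:refine}, $\df(G[A])=0$. Hence $G[A]$ has no quotient in $\N_q$, and $G[A]\in\SZ_q$ by minimality. Claim 1 gives $|A|=1$, and likewise $|B|=1$. This proves Claim 2.

\medskip
Let $\P$ be a nontrivial partition with at least two parts. Refining each part and using~\eqref{eq:refine}, we get $\df_G(\P)\le3-\sum_{W\in\P}\df(G[W])$. So by Claim 2,
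\begin{equation}\label{eq:parts}
\df_G(\P)\le1\ \text{ if }|\P|=n-1,\qquad \df_G(\P)\le0\ \text{ otherwise}.
\end{equation}

\medskip\noindent
\textbf{Case 1: $n\ge5$.}
Choose any five vertices. Let $\eta$ be $3/10$ on each of the ten pairs among them, and $0$ elsewhere. The trivial partition gets weight $3$, and a partition with $n-1$ parts gets at least $27/10$. So $\eta$ covers $G$ by~\eqref{eq:parts}. A set $X$ splits at most six of the ten pairs, so $\eta(X)\le9/5$. The Covering Lemma gives $G\in\SZ_q$, a contradiction.

\medskip\noindent
\textbf{Case 2: $n\le3$, or $n=4$ and $D\le2$.}
Since $G\notin\N_q$, we have $D\le1$ when $n=2$ and $D\le2$ when $n=3$. Give every pair the weight $1$, $2/3$, or $1/3$, according as $n$ is $2$, $3$, or $4$. By~\eqref{eq:parts} this covers $G$, and $\eta(X)\le4/3$ for all $X$. Again $G\in\SZ_q$, a contradiction.

\medskip\noindent
\textbf{Case 3: $n=4$ and $D=3$.}
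Now $e(G)=3q-3$. Put $y:=(\mu+\frac12)/q$ on the six pairs. Then $y$ is positive and has total $3$. By~\eqref{eq:parts}, each set $W$ of two or three vertices contains $y$-weight strictly less than $|W|-1$. So $y$ is in the relative interior of the spanning tree polytope of $K_4$~\cite{Edm}. Choose conductances on $K_4$ with $p=y$.

Let $\pi$ be a prescription with no $\pi$-orientation, and let $b$ be any lift of minimum energy. Some set $X$ is overloaded. By~\eqref{eq:gap} and Lemma~\ref{lem:min},
\[
\frac{d(X)}2+1\le b(X)\le\frac{d(X)}2+\frac{|X|\,|X^c|}4 .
\]
Hence $|X|=2$, and equality holds throughout. In particular, $x_{uv}=qp_{uv}/2>0$ for all $u\in X$ and $v\notin X$. The overloaded set is unique. Indeed, a second one $X'$ would give $u\in X\setminus X'$ and $v\in X'\setminus X$ with both $x_{uv}$ and $x_{vu}$ positive.

Fix such a lift $b$, and name the vertices so that $X=\{1,2\}$ and $X^c=\{3,4\}$. Take $u\in X$ and $v\in X^c$. By Lemma~\ref{lem:min}, the lift $b':=b-q(\one_u-\one_v)$ also has minimum energy. So it has an overloaded $2$-set $X'$, with $b'(X')=d(X')/2+1$.

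We have $X'\ne X$, since $b'(X)=b(X)-q$. Thus $X'$ is not overloaded for $b$, which forces $b'(X')>b(X')$. So $v\in X'$ and $u\notin X'$. If $X'=X^c$, then $q-b(X)=d(X)/2+1$. This gives $d(X)=q-2$ and a quotient in $\N_q$, which is excluded. Therefore $X'$ consists of $v$ and the vertex of $X$ other than $u$. Letting $u$ and $v$ vary, we obtain
\[
b(i)+b(j)+q=\tfrac12d(\{i,j\})+1\qquad\text{for all }i\in\{1,2\},\ j\in\{3,4\}.
\]
Adding the equations for complementary pairs gives $d(\{i,j\})=2q-2$, and then $b(i)+b(j)=0$. The three cuts defined by $2$-sets have total size $2e(G)=6q-6$. So also $d(X)=2q-2$, and $b(X)=q$. It follows that $b(1)=b(2)=q/2$ and $b(3)=b(4)=-q/2$. As $b(v)+d(v)/2$ is an integer, every degree has the parity of $q$. Thus $G$ is of type (N3), a final contradiction.
\end{proof}

Let us compare $\N_5$ with the list in~\cite{CLSWW}. Discard the members with at least three vertices that have a vertex of degree at most $3$, since each of them has a two-vertex quotient with at most three edges. In (N2) there remain the triangles with multiplicities $(1,3,3)$ and $(2,2,3)$. In (N3) the degrees must be $(9,5,5,5)$ or $(7,7,5,5)$. They determine the graph through $\mu(uv)=(d(u)+d(v)-8)/2$, and we obtain the graphs $W_1$ and $W_2$ of~\cite{CLSWW}.

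\begin{proof}[Proof of Corollary~\ref{cor:cuts}]
A partition with two parts has negative deficiency. If $\P$ has $t\ge3$ parts, then the $t$ cuts around its parts are distinct. Hence $2e_G(\P)\ge2qt-(2q+7)$, and $\df_G(\P)\le3$ by integrality. Each graph in $\N_q$ has a cut of size at most $2q-2$, so none is a quotient of $G$. Now apply the Main Theorem.
\end{proof}

\section{Plane Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:face}]
For $i\in\{1,2\}$ and each edge of $C_i$, add $(1-\xi)/2$ to the virtual weight of its pair of ends. There are finitely many partitions, and the assumed inequalities are strict. So the resulting weighting $\eta$ covers $G$ for some rational $\xi\in(0,1)$.

If $X$ is a shore, then the edges leaving $X$ form a cycle of the dual graph. This cycle visits each face at most once, so it contains at most two edges of each $C_i$. Thus $\eta(X)\le2(1-\xi)<2$, and the Covering Lemma applies.
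\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:face}]
In a $2$-edge-connected plane graph, a face boundary has all degrees even. So a cut that meets a face boundary meets it in at least two edges.

For (1), let $C_1=C_2$ be the given boundary. For (2), let $C_1$ and $C_2$ be the two given boundaries. Put $q:=2k+1$, give each edge weight $1$, and add $\frac12$ for each $C_i$ that contains it. In both cases every cut has weight at least $2q$. Summing over the parts of $\P$ shows that the left side in Theorem~\ref{thm:face} is at least $q|\P|$.

For (3), necessity follows from Lemma~\ref{lem:basic}(1) and (3) and the Nash-Williams--Tutte Theorem. Conversely, suppose that $G$ has $q-1\ge2$ edge-disjoint spanning trees, so that it is $2$-edge-connected. Embed $G$ with all vertices on the outer face, and let $C_1=C_2=C$ be the boundary of that face. Since $C$ is connected and spanning, $e_C(\P)\ge|\P|$ whenever $|\P|\ge2$. Hence
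\[
e_G(\P)+e_C(\P)\ge(q-1)(|\P|-1)+|\P|>q(|\P|-1).\qedhere
\]
\end{proof}

\section{Finding the Orientation}

Identity~\eqref{eq:flip} suggests a local search: while an edge carries too much current, move $q$ units across it. Such a move lowers the energy by an amount proportional to $1/c_e$. The search is therefore fast if the conductances lie in a polynomial range, which Lemma~\ref{lem:entropy} does not guarantee. We show that any fixed surplus in the tree packing allows such a range.

Fix $q$ and $\varepsilon$, where we may assume that $\varepsilon$ is rational. Put
\[
\alpha:=\frac1{q+\varepsilon},\qquad\kappa:=\frac15\Bigl(\frac1q-\alpha\Bigr),\qquad\theta:=\alpha+3\kappa .
\]
Implied constants depend only on $q$ and $\varepsilon$. Let $G$ satisfy the hypothesis of Theorem~\ref{thm:alg}, with $v(G)\ge2$, and put $m:=e(G)$. The hypothesis implies that
\begin{equation}\label{eq:comp}
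G-S\text{ has at most }\alpha|S|+1\text{ components, for every }S\subseteq E(G).
\end{equation}
In this section the network is $G$ itself, and each edge has its own conductance. We write $u_e:=\ln(1/c_e)$.

\subsection{Balanced Conductances}

Call conductances $c_e\in(0,1]$ \emph{balanced} if $p_e\le\theta+\kappa$ for every edge, and $p_e\ge\theta-\kappa$ for every edge with $c_e<1$.

\begin{lemma}\label{lem:find}
Balanced rational conductances can be computed in polynomial time.
\end{lemma}

\begin{proof}
Fix a rational $\gamma<1$ so close to $1$ that
\[
(1-\gamma)(\theta+\kappa)>\theta\ln(1/\gamma)>(1/\gamma-1)(\theta-\kappa).
\]
Start with all $c_e=1$, and repeat the following while possible. If some edge has $p_e>\theta+\kappa$, multiply $c_e$ by $\gamma$. If some edge has $c_e<1$ and $p_e<\theta-\kappa$, divide $c_e$ by $\gamma$. When the process stops, the conductances are balanced.

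Let $Z:=\sum_Tc^T$, summed over the spanning trees, and let $\Psi:=\ln Z+\theta\sum_eu_e$. Multiplying $c_e$ by $t$ multiplies $Z$ by $1+(t-1)p_e$. So it changes $\Psi$ by at most $(t-1)p_e-\theta\ln t$. By the choice of $\gamma$, every step lowers $\Psi$ by at least a positive constant. Initially $\Psi\le m\ln2$.

To bound $\Psi$ from below, let $T$ be a spanning tree minimizing $\sum_{e\in T}u_e$. For $s\ge0$, put $S_s:=\{e:u_e>s\}$. By the greedy algorithm, $|T\cap S_s|$ is one less than the number of components of $G-S_s$. So $|T\cap S_s|\le\alpha|S_s|$ by~\eqref{eq:comp}. Integrating over $s$ gives $\sum_{e\in T}u_e\le\alpha\sum_eu_e$. Hence $\Psi\ge(\theta-\alpha)\sum_eu_e\ge0$.

There are therefore $O(m)$ steps, and each $c_e$ is a power of $\gamma$ with exponent $O(m)$. The numbers $p_e$ are computed exactly from Kirchhoff's formula.
\end{proof}

The next lemma says that a random spanning tree uses few more weak edges than connectivity requires.

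\begin{lemma}\label{lem:exchange}
Let $A$ and $S$ be disjoint edge sets of a connected network. Suppose that the spanning subgraph with edge set $A$ has $h+1$ components, and put
\[
z:=\Bigl(\sum_{e\in S}c_e\Bigr)\Bigl(\sum_{f\in A}\frac1{c_f}\Bigr).
\]
Then $\sum_{e\in S}p_e\le h+6\sqrt z$.
\end{lemma}

\begin{proof}
Let $T$ be a spanning tree with $|T\cap S|>h$. Then $T-S$ has more than $h+1$ components, so some $f\in A$ joins two of them. The fundamental cycle of $f$ contains an edge of $S$, which we may exchange for $f$.

If $|T\cap S|\ge h+j$, we can repeat this $j$ times. We obtain a spanning tree $T'=(T\setminus J)\cup J'$, where $J\subseteq S$ and $J'\subseteq A$ both have size $j$. The triple $(T',J,J')$ determines $T$, and $c^T=c^{T'}c^J/c^{J'}$. Summing over all triples and using $j!\ge(j/3)^j$, we get
\[
\Pr\bigl(|T\cap S|\ge h+j\bigr)\le\sum_Jc^J\sum_{J'}\frac1{c^{J'}}\le\frac{z^j}{(j!)^2}\le\Bigl(\frac{3\sqrt z}j\Bigr)^{2j}.
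\]
This probability is therefore at most $\min\{1,9z/j^2\}$. Consequently
\[
\sum_{e\in S}p_e=\mathbb E\,|T\cap S|\le h+\int_0^\infty\min\{1,9z/t^2\}\,dt=h+6\sqrt z.\qedhere
\]
\end{proof}

\begin{lemma}[Range Lemma]\label{lem:range}
Balanced conductances satisfy $c_e\ge m^{-O(1)}$ for every edge $e$.
\end{lemma}

\begin{proof}
For $s\ge0$, define
\[
N(s):=|\{f:u_f>s\}|,\qquad K(s):=\sum_{f:\,u_f\le s}\exp(u_f-s),
\]
and let $M(s):=N(s)+K(s)=\sum_f\min\{1,\exp(u_f-s)\}$. We show that $M$ decays geometrically.

Put $\rho:=\alpha/(\alpha+\kappa)<1$. Fix a constant $\ell>0$ so large that $\delta:=\exp(-\ell)$ satisfies
\[
\frac{9\delta}{\kappa(\alpha+\kappa)}\le\rho\qquad\text{and}\qquad\rho+\delta<1.
\]
Apply Lemma~\ref{lem:exchange} with $A:=\{f:u_f\le s\}$ and $S:=\{e:u_e>s+\ell\}$. Here $h\le\alpha N(s)$ by~\eqref{eq:comp}, and $z\le\delta|S|K(s)$. Every $e\in S$ has $c_e<1$, so $p_e\ge\theta-\kappa=\alpha+2\kappa$. Therefore
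\[
(\alpha+2\kappa)|S|\le\alpha N(s)+6\sqrt{\delta|S|K(s)}\le\alpha N(s)+\kappa|S|+\frac{9\delta}\kappa K(s).
\]
Since $|S|=N(s+\ell)$, this gives $N(s+\ell)\le\rho M(s)$.

Now consider $M(s+2\ell)$. An edge with $u_f>s+\ell$ contributes at most $1$. Any other edge contributes at most $\delta$ times its contribution to $M(s)$. So
\[
M(s+2\ell)\le N(s+\ell)+\delta M(s)\le(\rho+\delta)M(s).
\]
As $M(0)=m$, we have $M(s)<1$ for some $s=O(\log m)$. For this $s$, every edge has $u_e<s$.
\end{proof}

\subsection{The Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Compute balanced conductances by Lemma~\ref{lem:find}. They satisfy $qp_e\le q(\theta+\kappa)=1-q\kappa$. Choose a lift $b$ of $\pi$ with $0\le b(v)+d(v)/2<q$ at all vertices but one, so that $\sum_v|b(v)|=O(m)$. The energy $\En(b)$ is at most the energy of the flow that routes $b$ along a spanning tree. By the Range Lemma, $\En(b)\le m^{O(1)}$.

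While some edge $e=uv$ has $x_{uv}>1/2$, replace $b$ by $b-q(\one_u-\one_v)$. Since $c_e\le1$, identity~\eqref{eq:flip} shows that each replacement lowers the energy by at least $q^2\kappa$. So the process stops after $m^{O(1)}$ steps. Each step solves one rational linear system of polynomial size.

At the end, every edge carries current at most $1/2$ in each direction. Thus $b(X)\le d(X)/2$ for all $X$, and Lemma~\ref{lem:hakimi} produces the orientation.
\end{proof}

To \emph{split off} two edges $uv$ and $vw$ at $v$ is to replace them by an edge $uw$, which is discarded if it is a loop. We use Zhang's splitting lemma in the following form.

\begin{lemma}[\cite{Zha}]\label{lem:split}
Let $r$ be odd, and suppose that every odd edge-cut of $G$ has at least $r$ edges. If $d(v)\notin\{0,r\}$, then some two edges at $v$ can be split off so that every odd edge-cut still has at least $r$ edges.
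\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:algJ}]
Put $q:=2k+1$ and $r:=4k+3=2q+1$. The reduction below is of the kind used in~\cite{Nas}. Delete isolated vertices, and stop if no edge remains.

Suppose that some vertex has degree different from $r$. Split off a pair of its edges as in Lemma~\ref{lem:split}. We can find the pair by trying all pairs, since a minimum odd cut is computable in polynomial time~\cite{PR}. Orient the smaller graph recursively, and then direct the two edges along the path they form.

Otherwise $G$ is $r$-regular, so $2e(G)>r(v(G)-1)$. Find an inclusion-minimal set $W$ with $|W|\ge2$ and $2e(W)\ge r(|W|-1)$. This takes polynomial time~\cite{GLS}: we repeatedly minimize the submodular function $r|W|-2e(W)$ over the sets that contain a given pair and lie inside a given set. By minimality, each partition $\P$ of $W$ with at least two parts satisfies
\[
2e_{G[W]}(\P)\ge r(|W|-1)-\sum_{U\in\P}r(|U|-1)=r(|\P|-1).
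\]
So $G[W]$ meets the hypothesis of Theorem~\ref{thm:alg} with $\varepsilon=1/2$. Every cut of $G/W$ is a cut of $G$, so we may orient $G/W$ recursively. As in Lemma~\ref{lem:basic}(2), what remains is a prescription for $G[W]$, and Theorem~\ref{thm:alg} realizes it.

Each stage makes one recursive call, on a graph with fewer edges. The total time is therefore polynomial.

Finally, let $H$ be a connected plane graph of odd girth at least $4k+3$. Every odd cut of its dual contains the edge set of an odd cycle of $H$. So the algorithm applies to the dual, with its loops oriented arbitrarily. Transfer the resulting orientation to $H$. Around each face of $H$, the numbers of forward and backward edges are congruent modulo $q$. Hence there is a map $V(H)\to\Z_q$ that increases by $1$ along every arc. It is found by traversing a spanning tree, and it is a homomorphism to $C_{2k+1}$.
\end{proof}

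\section{Sharpness}\label{sec:sharp}

Our last construction uses a subgroup of $\Z_q$. It is in the spirit of the coloring examples of Hu and Li~\cite{HL} for composite moduli.

\begin{proposition}\label{prop:sharp}
Let $q=aj$ with integers $a,j\ge2$. There are arbitrarily large planar graphs $G\notin\SZ_q$ with $\df(G)=2a$, such that every quotient with at most $v(G)-2a$ vertices has $q$ edge-disjoint spanning trees.
\end{proposition}

\begin{proof}
Take a large integer $N$, and choose $t_1,\dots,t_N\in\{0,1\}$ with sum $j-2$. Join two vertices $v_0$ and $v_1$ by $N$ internally disjoint paths of length $a$. Replace each edge of the $i$th path by a bundle of $w_i:=q-j+t_i$ parallel edges.

Prescribe $w_i+j$ at each internal vertex of the $i$th path and $j-1$ at $v_0$. Give $v_1$ the residue that makes this a prescription $\pi$. In a $\pi$-orientation, let $f_1,\dots,f_a\in[0,w_i]$ count the edges directed toward $v_1$ in the successive bundles of the $i$th path. Then $f_{s+1}\equiv f_s+j\pmod q$. So the $f_s$ are all the integers in $[0,q-1]$ that are congruent to $f_1$ modulo $j$. The largest of them is at most $q-j+t_i$, so the residue of $f_1$ modulo $j$ is at most $t_i$. Summing over the paths, $d^+(v_0)$ is congruent modulo $j$ to an integer in $[0,j-2]$. This contradicts the prescription at $v_0$, so $G\notin\SZ_q$.

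For a nonempty vertex set $W$, put $\sigma(W):=q(|W|-1)-e(W)$. If $W$ misses $v_0$ or $v_1$, then its bundles form a forest, so $\sigma(W)\ge|W|-1$. Suppose that $W$ contains both. If $W$ has $s$ internal vertices of the $i$th path, then that path contributes at most $qs$ edges when $s<a-1$, and exactly $qs+at_i$ edges when $s=a-1$. Thus $\sigma(W)\ge q-a(j-2)=2a$, with equality for $W=V(G)$.

Since $\df_G(\P)=2a-\sum_{W\in\P}\sigma(W)$, we get $\df(G)=2a$. We also get $\df_G(\P)\le0$ whenever $|\P|\le v(G)-2a$, which gives the last assertion.
\end{proof}

Taking $a=2$ shows that, for even $q$, the bound $\df(G)\le3$ in the Main Theorem cannot be relaxed to $\df(G)\le4$, even if finitely many further exceptional quotients are allowed.

For composite $q$ and any $\varepsilon>0$, the proposition also gives planar graphs outside $\SZ_q$ with $e_G(\P)\ge(q-\varepsilon)(|\P|-1)$ for all $\P$. So a bound on the tree packing alone cannot show that $(2q-1)$-edge-connected planar graphs lie in $\SZ_q$. For prime $q$, we do not know whether a planar graph with $e_G(\P)\ge(q-\frac12)(|\P|-1)$ for all $\P$ must lie in $\SZ_q$. A positive answer would prove Conjecture~\ref{conj} whenever $2k+1$ is prime.

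\end{document}
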